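\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\both}{\rightleftarrows}

\title{Subfactors of index less than 5: the principal graphs by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morrison and Snyder showed by a computer enumeration that the principal
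graphs of an irreducible subfactor of index between $4$ and $5$ are either
$A_\infty$ or lie in one of $48$ families. We give a short proof by hand, which
leaves only $26$ of these families. The idea is to label bimodules by words.
Associativity then says which words occur, and a trace inequality determines
the ratios of their dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A finite index inclusion $A\subset B$ of $II_1$ factors generates a system of
bimodules over $A$ and $B$. The principal graph $\Gamma$ and the dual principal
graph $\Gamma'$ record how these bimodules decompose when tensored with $B$.
Both graphs have norm at most the square root of the index, so the natural first
step in classifying subfactors of small index is to list the possible graphs.

Haagerup \cite{Haa} did this for indices slightly above $4$, and Morrison and
Snyder \cite{MS} reached index $5$. Their answer involves two kinds of families.
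A \emph{vine} is a pair of graphs together with its \emph{translates}, which are
obtained by lengthening the initial chain of both graphs by an even number of
edges. A \emph{weed} is a pair which may be translated and also \emph{extended}
arbitrarily beyond its last depth. The main result of their paper is the
following.

\begin{thm}[{\cite[Theorem 6.1]{MS}}]\label{thm:MS}
Let $A\subset B$ be an irreducible subfactor with $4<[B:A]<5$ whose principal
graph is not $A_\infty$. Up to exchanging the two graphs, the pair
$(\Gamma,\Gamma')$, with its dual data, is a translate of one of the $43$ vines
in the list $\cV_\infty$ of \cite{MS}, or a translated extension of one of the
five weeds $\cB,\cC,\cF,\cQ,\cQ'$.
\end{thm}

The later papers \cite{MPPS,IJMS,PT} start from this theorem and show that only
ten standard invariants occur. The proof in \cite{MS} runs a program, the
odometer, which lists all extensions of small norm one depth at a time and then
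tests each for associativity. The classification to index $5\frac14$ in
\cite{AMP} also rests on a computer enumeration. The survey \cite[\S1]{JMS} asks
for a computer-free argument, and as far as we know none has been given. We
prove the following sharper statement by hand.

\begin{thm}\label{thm:intro}
Theorem \ref{thm:MS} holds with only the $23$ vines of Table \ref{tab:vines},
all of which belong to $\cV_\infty$, and only the weeds $\cC,\cQ,\cQ'$.
\end{thm}

Two observations replace the enumeration. The first is that associativity can be
solved rather than tested. Call the vertices just past the first branch point
\emph{letters}. As long as the graphs are trees, the deeper vertices are words
in these letters. Two overlapping words combine into exactly one longer word,
unless they also overlap in the opposite order, and this can happen only for
words of period two. The second observation is that in a forced step the new
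edge has the same ratio of dimensions as a known edge one depth earlier
(Proposition \ref{prop:grow}). So a few numbers near the branch point control
the whole graph, and norm estimates become short computations with fractions.

Several ingredients are due to others. The associativity condition is Ocneanu's,
and Lemma \ref{lem:ineq} is a consequence of his biunitary connections \cite{EK},
for which we give a direct proof. The link between rotation and the branch point
in \S\ref{sec:rot} comes from \cite[\S5.2]{IJMS}, \cite{Sny} and \cite{Pen}. We
use it to reprove Ocneanu's triple point obstruction \cite{Haa}, the
triple-single obstruction \cite{MPPS}, and the case we need of Jones's even
quadruple point obstruction \cite[Theorem 5.2.2]{JonQT}. Lemma \ref{lem:duals}
and the Dynkin diagram argument in \S\ref{sec:one} follow \cite{MS}. The weeds
$\cB$ and $\cF$ were first excluded, at every index, in \cite{MPPS}. The way
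tails propagate in Proposition \ref{prop:grow} is related to Popa's stability
theorem \cite{Pop,BP}, and our use of words is modelled on Rauzy graphs in
combinatorics.

The proof assumes none of these results. It uses only the basic theory of
bimodules and planar algebras \cite{EK,JonPA}, Jones's restriction on the index
\cite{Jon}, and the fact that connected bipartite graphs of norm less than $2$
are $ADE$ Dynkin diagrams \cite{GHJ}.

\section{Principal graphs}

\subsection{Notation and background}

Fix a subfactor as in Theorem \ref{thm:MS}. Write its index as $I=\delta^2$,
where $\delta=q+q^{-1}$ and $q>1$, and let $[k]=(q^k-q^{-k})/(q-q^{-1})$. The
symbol $X$ stands for ${}_AB_B$ or its dual, whichever makes a tensor product
defined. A \emph{vertex} is an irreducible summand of an alternating tensor power
of $X$, and its \emph{depth} is the least such power. The \emph{neighbours} of $v$
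are the summands of $v\otimes X$. This gives the graph $\Gamma$ on the left
$A$-modules and the graph $\Gamma'$ on the left $B$-modules.

The dual $\bar v$ of $v$ has the same depth and the same dimension $d(v)$. It
lies on the same graph at even depths and on the other graph at odd depths. In
particular the two graphs have equally many vertices at each odd depth. By
\cite{Jon},
\begin{equation}\label{eq:jones}
d(v)\in\{1,\ \sqrt2,\ \tfrac{1+\sqrt5}2,\ \sqrt3,\ \dots,\
2\cos\tfrac\pi k,\ \dots\}\cup[2,\infty).
\end{equation}
The function $d$ is a positive eigenvector with eigenvalue $\delta$, so every
finite subgraph has norm less than $\sqrt5$. Hence there are no multiple edges,
and all valences are at most $4$.

Since $\delta>2$ and $\Gamma\ne A_\infty$, the graph $\Gamma$ has a first
\emph{branch vertex}. Let $n-1\geq1$ be its depth; its dimension is $[n]$. The
box spaces $P_{k,+}$ and $P_{k,-}$ of the planar algebra have equal dimensions,
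so $\Gamma'$ first branches at the same depth with the same valence. The
\emph{letters} are the vertices at depth $n$. Each graph has two or three, of
total dimension $[n+1]$.

\begin{defn}
Let $z$ have depth $m$. Its \emph{children} and its \emph{prefixes} are the
summands of $z\otimes X$ at depths $m+1$ and $m-1$ respectively. Its
\emph{suffixes} are the summands of $X\otimes z$ at depth $m-1$. We call $z$ a
\emph{leaf} if it has just one neighbour, and a \emph{merge} if it has more than
one prefix or more than one suffix.
\end{defn}

Suffixes lie on the opposite graph, and duality interchanges prefixes with
suffixes.

\subsection{Ratios along edges}

For neighbours $u,v$, define the \emph{ratio} $s(u,v)=\delta\,d(v)/d(u)$. Then
$\sum_v s(u,v)=I$ and $s(u,v)s(v,u)=I$. Therefore
\begin{equation}\label{eq:rec}
s(u,v)=\phi\Big(\sum_{z\neq u}s(v,z)\Big),\qquad\text{where}\quad
\phi(t)=\frac I{I-t}\ \geq\ h(t):=\frac5{5-t}.
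\end{equation}
Powers of $\phi$ and $h$ denote iterates; note that $h^2(t)=1+1/(4-t)$. By
\eqref{eq:rec}, $s(u,v)=1$ if $v$ is a leaf, and $s(u,v)\geq\frac54$ otherwise.

If $v$ has a unique prefix $u$, we write $s(v)=s(u,v)$ and call this the ratio
of $v$. We also write $g(v)$ for the sum of $s(v,z)$ over the children $z$ of
$v$. Thus $s(v)=\phi(g(v))$.

An \emph{arm of length $k$} at $u$ is a path of $k$ further vertices hanging
from $u$, with no other edges attached. The ratio along its first edge is
$t_k=\phi^k(0)=\delta[k]/[k+1]$, and its last vertex has dimension $d(u)/[k+1]$.
The numbers $t_k$ increase to $\delta/q<2$, and
\[
t_1=1,\qquad t_2>\tfrac54,\qquad t_3>\tfrac43,\qquad t_4>\tfrac{15}{11},
\qquad t_5>\tfrac{11}8 .
\]
The initial chain is an arm of length $n-1$ at the branch vertex. So on each
graph
\begin{equation}\label{eq:budget}
\sum_{\text{letters }i}s(i)=I-t_{n-1}<
\begin{cases}15/4&\text{if }n\geq3,\\ 11/3&\text{if }n\geq4,\\
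29/8&\text{if }n\geq6.\end{cases}
\end{equation}

\begin{lem}\label{lem:pair}
Let $v\neq v'$ each have a unique prefix.
\begin{enumerate}
\item If $g(v)+g(v')\geq T$, then $s(v)+s(v')\geq20/(10-T)$.
\item If $v,v'$ have a common child $z$, then $s(v,z)+s(v',z)\geq4$, and hence
$s(v)+s(v')\geq\frac{10}3$. If $z$ has a third neighbour, then
$s(v,z)+s(v',z)\geq5$.
\end{enumerate}
\end{lem}
\begin{proof}
The first part is the convexity of $h$. For the second,
$s(v,z)^{-1}+s(v',z)^{-1}=(s(z,v)+s(z,v'))/I$. This is at most $1$, and at most
$1-1/I<\frac45$ if $z$ has a third neighbour.
\end{proof}

\begin{lem}\label{lem:arm}
If $s(u,v)\leq\delta/q$, then $v$ begins an arm at $u$. In particular, if
$s(u,v)=t_k$, then $v$ begins an arm of length $k$.
\end{lem}
\begin{proof}
The fixed points of $\phi$ are $\delta/q$ and $\delta q$. So the sum in
\eqref{eq:rec} is at most $\delta/q<2$. Hence $v$ has at most one further
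neighbour $z$, and $s(v,z)\leq\delta/q$. Repeat. Each step divides the dimension
by at least $q$, so the process stops.
\end{proof}

\section{Obstructions}

\subsection{Associativity}

For $v,w$ of equal depth, let $N(v,w)$ be the number of vertices having $v$ as a
prefix and $w$ as a suffix. Let $M(v,w)$ be the number of vertices which are both
a suffix of $v$ and a prefix of $w$.

\begin{lem}\label{lem:assoc}
For each vertex, the suffixes of its prefixes agree, with multiplicity, with the
prefixes of its suffixes. For $v,w$ of equal depth,
\begin{equation}\label{eq:sym}
N(v,w)-M(v,w)=N(w,v)-M(w,v).
\end{equation}
\end{lem}
\begin{proof}
Compare $X\otimes(v\otimes X)$ with $(X\otimes v)\otimes X$. The summands whose
depth is two less than that of $v$ give the first claim. The multiplicity of $w$
is $N(v,w)+M(w,v)$ in the first product and $N(w,v)+M(v,w)$ in the second.
\end{proof}

In particular, $N(i,j)=N(j,i)$ for letters $i\in\Gamma$ and $j\in\Gamma'$.

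\subsection{A dimension inequality}

\begin{lem}\label{lem:ineq}
Suppose that $v\subset X\otimes u$ and $w\subset u\otimes X$ are vertices. Then
\[
s(u,w)\leq\sum_z s(v,z),
\]
where $z$ runs over the common summands of $v\otimes X$ and $X\otimes w$.
\end{lem}
\begin{proof}
Let $P,Q\in\End(X\otimes u\otimes X)$ be the projections onto $v\otimes X$ and
$X\otimes w$. The left partial trace of the projection onto $v$ is an
endomorphism of the irreducible $u$, so it is the scalar $d(v)/d(u)$. Hence
\begin{equation}\label{eq:trace}
\Tr(PQ)=d(v)d(w)/d(u).
\end{equation}
In the matrix block belonging to a vertex $z$, both $P$ and $Q$ have rank at
most one. That block contributes at most $d(z)$ to the trace, and it contributes
nothing unless $z$ is a common summand. Now multiply by $\delta/d(v)$.
\end{proof}

\subsection{Rotation at the branch point}\label{sec:rot}

In this subsection $i,i'$ are distinct letters of $\Gamma$, and $j,j'$ are
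distinct letters of $\Gamma'$. We write $d_i$ for $d(i)$.

Regard the letters as projections in $P_{n,\pm}$. They sum to the Jones--Wenzl
projections $f_\pm$. The orthogonal complement $W_\pm$ of Temperley--Lieb
consists of the linear combinations of letters with trace zero. The one-click
rotation $\rho$ is unitary for the trace inner product and preserves
Temperley--Lieb, so it maps $W_-$ unitarily onto $W_+$. By Wenzl's recursion,
the diagram which rotates to the identity has coefficient $\epsilon/[n]$ in
$f_-$, where $\epsilon=(-1)^{n-1}$. Define
\[
\theta_{ij}=\frac{\epsilon[n]}{d_id_j}\Tr(i\,\rho(j)),\qquad\text{where}\quad
\Tr(i\,\rho(j))=
\Tr\big((1\otimes\cap)(i\otimes1)(1\otimes j)(\cup\otimes1)\big).
\]

\begin{lem}\label{lem:theta}
\begin{enumerate}
\item $\sum_jd_j\theta_{ij}=1$ and
$\sum_jd_j\theta_{ij}\overline{\theta_{i'j}}=-[n-1]$.
\item If each graph has two letters, then
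$|[n+1]\theta_{ij}-1|=[n]\sqrt{d_{i'}d_{j'}/(d_id_j)}$.
\item If $N(i,j)=0$, then $|\theta_{ij}|=1$.
\item If $n$ is odd, then $\theta_{ij}=\theta_{\bar\jmath\,\bar\imath}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L$ be $\epsilon\rho$ followed by the orthogonal projection onto the span of
the letters of $\Gamma$, so that $L(j)=\sum_i(\theta_{ij}d_j/[n])\,i$. Then
$L(f_-)=f_+/[n]$, which is the first formula of (1). As a map between the spans
of the letters, $L$ satisfies $LL^*=1-(1-[n]^{-2})E$, where $E$ projects onto
$\mathbb Cf_+$. Evaluating $\langle LL^*i',i\rangle$ and using
$[n]^2-1=[n-1][n+1]$ gives the second formula.

For (2), the spaces $W_\pm$ are lines, and the component $i-d_if_+/[n+1]$ of $i$
in $W_+$ has squared norm $d_id_{i'}/[n+1]$. The same holds for $j$. So
$\langle Lj,i\rangle=\theta_{ij}d_id_j/[n]$ differs from $d_id_j/([n][n+1])$ by
a number of modulus $\sqrt{d_id_{i'}d_jd_{j'}}/[n+1]$.

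For (3), the only common summand of $i\otimes X$ and $X\otimes j$ is the branch
vertex. It is embedded in these by the isometries
\[
S=\sqrt{[n]/d_i}\,(i\otimes1)(1\otimes\cup),\qquad
T=\sqrt{[n]/d_j}\,(1\otimes j)(\cup\otimes1).
\]
The endomorphism $S^*T$ of the branch vertex is a scalar, and taking its trace
shows that this scalar is $\lambda=\Tr(i\rho(j))/\sqrt{d_id_j}$. By
\eqref{eq:trace}, $d_id_j/[n]=\Tr(SS^*TT^*)=|\lambda|^2[n]$, so
$|\theta_{ij}|=1$.

For (4), turn the closed diagram $\Tr(i\rho(j))$ through $180$ degrees.
\end{proof}

\subsection{Triple point obstructions}

\begin{cor}\label{cor:triple}
Suppose that each graph has two letters.
\begin{enumerate}
\item If $N(i,j)=0$, then
$\dfrac{d_{i'}d_{j'}}{d_id_j}\geq\Big(\dfrac{[n+1]-1}{[n]}\Big)^2>1$.
In particular, $N(i,j)$ and $N(i',j')$ are not both zero.
\item If a letter of $\Gamma'$ is a leaf, then $|d_i-d_{i'}|\leq1$.
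\end{enumerate}
\end{cor}
\begin{proof}
The first part follows from Lemma \ref{lem:theta}(2,3) and the identity
\begin{equation}\label{eq:mono}
\frac{[n+1]-1}{[n]}=q-\frac{q-q^{-1}}{q^n+1}>1 .
\end{equation}
If $j$ is a leaf, then $N(i,j)=0$ for both letters $i$, and
$d_{j'}/d_j=[n+2]/[n]$. Since $[n][n+2]=[n+1]^2-1$, part (1) gives
$d_{i'}/d_i\geq([n+1]-1)/([n+1]+1)$. As $d_i+d_{i'}=[n+1]$, this says that
$d_i-d_{i'}\leq1$.
\end{proof}

\subsection{Duals of letters}

\begin{lem}\label{lem:duals}
If $n$ is even, the two graphs have equally many self-dual letters.
\end{lem}
\begin{proof}
The map $\rho^n$ permutes the letters by duality, so its trace on $W_\pm$ is one
less than the number of self-dual letters. It commutes with
$\rho\colon W_-\to W_+$.
\end{proof}

\subsection{Even quadruple points}

\begin{lem}\label{lem:quad}
If a graph has three letters and two of them are leaves, then $n$ is even.
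\end{lem}
\begin{proof}
The computation resembles one case of \cite[Lemma 3.1]{IJMS}. Suppose that $n$
is odd. Number the letters of $\Gamma$ so that $2$ and $3$ are leaves, of
dimension $\ell=[n]/\delta$, and give dual letters the same number. By Lemma
\ref{lem:theta}, the matrix $\theta$ is symmetric and its last two rows have
entries of modulus one. Put $\omega=\theta_{23}$, $u=\theta_{21}$ and
$u'=\theta_{31}$. Lemma \ref{lem:theta}(1) gives
\begin{gather}
\ell\theta_{22}=1-\ell\omega-d_1u,\qquad
\ell\theta_{33}=1-\ell\omega-d_1u',\notag\\
d_1u\overline{u'}+\ell\theta_{22}\overline\omega
+\ell\omega\overline{\theta_{33}}=-[n-1].\label{eq:orth}
\end{gather}
Substituting the first line into the second, and using $d_1+2\ell=[n+1]$, we get
\[
d_1(u-\omega)\overline{(u'-\omega)}=[n+1]-[n-1]-2\operatorname{Re}\omega
=q^n+q^{-n}-2\operatorname{Re}\omega>0 .
\]
So $u$ and $u'$ lie on a common ray from $\omega$ and differ from $\omega$. All
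three points are on the unit circle, so $u=u'$. Now \eqref{eq:orth} gives
$d_1+[n-1]\leq2\ell$. Hence $\delta[n]=[n-1]+d_1+2\ell\leq4[n]/\delta$, which
contradicts $I>4$.
\end{proof}

\section{Growing the graphs}

For vertices $v,w$ of the same depth which are not merges, write $v\to w$ if the
suffix of $v$ is the prefix of $w$. The arrow is \emph{two-way}, written
$v\both w$, if also $w\to v$. Otherwise it is \emph{one-way}.

\begin{prop}\label{prop:grow}
Suppose that there are no merges at depths up to $m$.
\begin{enumerate}
\item A vertex $z$ at depth $m+1$ has equally many prefixes and suffixes. They
can be listed as $v_1,\dots,v_r$ and $w_1,\dots,w_r$ with $v_i\to w_i$, and
\[
s(v_i,z)\leq\sum_{j\,:\,v_i\to w_j}s(w_j).
\]
\item If $v\to w$ is a one-way arrow at depth $m$, then $N(v,w)=N(w,v)+1$ and
$g(v)\geq s(w)$. If $v\both w$, then $N(v,w)=N(w,v)$.
\item Suppose that there are also no merges at depth $m+1$. Then each vertex at
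that depth comes from an arrow, namely the one from its prefix to its suffix,
and its ratio is at most that of its suffix. A one-way arrow $v\to w$ produces
exactly one vertex $z$, and $s(z)=s(w)$.
\end{enumerate}
\end{prop}
\begin{proof}
The listing in (1) and the counts in (2) are Lemma \ref{lem:assoc}. For the
inequality in (1), let $u$ be the suffix of $v_i$, and apply Lemma \ref{lem:ineq}
to $u\subset X\otimes v_i$ and $z\subset v_i\otimes X$. The common summands of
$u\otimes X$ and $X\otimes z$ are the $w_j$ with $v_i\to w_j$.

For the inequality in (2), let $u$ be the suffix of $v$, and apply Lemma
\ref{lem:ineq} to $v\subset X\otimes u$ and $w\subset u\otimes X$. A common
summand of $v\otimes X$ and $X\otimes w$ at depth $m-1$ would give $w\to v$. So
all the common summands are children of $v$.

In (3), the first claim is (1) with $r=1$. For a one-way arrow it gives
$N(w,v)=0$, so $N(v,w)=1$. The two inequalities just proved then read
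$s(z)\leq s(w)$ and $s(w)\leq s(z)$.
\end{proof}

Until a merge appears, we name each vertex deeper than the letters by a
\emph{word}: the word of its prefix followed by the last letter of the word of
its suffix. Thus prefixes and suffixes are obtained by deleting the last and the
first letter. To dualize a word, reverse it and dualize each letter. A two-way
arrow can only join words of period two, and it may produce several vertices
with the same word, or none.

When there is no merge at depth $n+1$, let $H$ be the bipartite multigraph on
the letters with $N(i,j)$ edges between $i$ and $j$. Each edge gives one vertex
$ij$ and one vertex $ji$, so the degree of a letter in $H$ is its number of
children. Duality induces an automorphism of $H$, which preserves the two sides
if $n$ is even and exchanges them if $n$ is odd.

\begin{example}\label{ex:H}
Let the letters be $a,b\in\Gamma$ and $c,e\in\Gamma'$, and let $H$ be the path
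$a-c-b$ with $e$ isolated. The arrows at depth $n+1$ are
\[
ac\to cb,\qquad bc\to ca,\qquad ac\both ca,\qquad bc\both cb .
\]
If there is no merge at depth $n+2$, that depth consists of $acb$, $bca$, some
number $m_a$ of copies of each of $aca$ and $cac$, and some number $m_b$ of
copies of each of $bcb$ and $cbc$. If $m_a=m_b=0$, then $s(acb)=s(cb)=1$ and
$s(bca)=s(ca)=1$, so the graphs stop. This is the Haagerup vine.
\end{example}

\section{$1$-supertransitive subfactors}\label{sec:one}

\begin{prop}\label{prop:one}
We have $n\geq3$.
\end{prop}
\begin{proof}
Suppose that $n=2$, and let $V$ be a letter with $d(V)=2\cos\alpha<2$. We claim
that $d(V)=1$. By symmetry assume that $V\in\Gamma$.

Take two copies of the set of odd vertices of $\Gamma$, and join $Y$ in the first
to $Z$ in the second by $\dim\Hom(V\otimes Y,Z)$ edges. On this bipartite graph
$d$ is a positive eigenvector with eigenvalue $d(V)<2$, so the components are
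$ADE$ Dynkin diagrams. The two copies of $X$ are adjacent, because
$V\subset X\otimes\bar X$. One side of this edge is an arm, of length $k$ say,
ending at a vertex $Y$. The two copies of $X$ have the same dimension, so
\[
\delta=d(Y)\frac{\sin k\alpha}{\sin\alpha}=d(Y)\frac{\sin(k+1)\alpha}{\sin\alpha}.
\]
All dimensions along the arm are positive, so $\alpha=\pi/(2k+1)$ and
$d(Y)=2\delta\sin\frac\pi{4k+2}$. For $k\geq3$ this gives
$d(Y)<2\sqrt5\sin\frac\pi{14}<1$. For $k=2$ it gives $1<d(Y)<\sqrt2$. Both
contradict \eqref{eq:jones}, so $k=1$ and $d(V)=1$.

Each graph has at least two letters, and their dimensions sum to $I-1\in(3,4)$.
By the claim, each graph has exactly two, of dimensions $1$ and $I-2$. A letter
of dimension $1$ is a leaf, so Corollary \ref{cor:triple}(2) gives $I-3\leq1$.
This is a contradiction.
\end{proof}

\section{Main result}

Table \ref{tab:vines} lists the vertices at depth $n$ and beyond. Letters are
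joined to the branch vertex, and each word is joined to its prefix. The notation
$z[u,v]$ means a vertex $z$ whose prefixes are $u$ and $v$. We write $S(k,l)$
for the star with arms of lengths $n-1$, $k$, $l$ and $1$. Unless stated
otherwise $n\geq3$, and each vine is the member of its family with the least
$n$. The last column gives the position of the vine in the list $\cV_\infty$ of
\cite[Theorem 6.1]{MS}, counting from the top.

Duality is as follows. For two letters, the default is that they are self-dual
if $n$ is even, and that $\bar a=e$ and $\bar b=c$ if $n$ is odd. Words are
dualized by reversal. Other vertices at even depth are self-dual by default. On
the stars, the default duality preserves the length of each arm and, if $n$ is
even, fixes each letter. Rows marked $*$ contain a second vine with the
following change:
\begin{itemize}
\item for the even square, no letter is self-dual;
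\item for the third hexagon, $k_1$ and $k_2$ are dual to each other;
\item for $S(1,1)$, two letters on each graph are dual to each other;
\item for $S(2,2)$, duality exchanges the two edges of $H$, which by default it
preserves.
\end{itemize}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l|l}
name & $n$ & $\Gamma$ & $\Gamma'$ & in $\cV_\infty$\\ \hline
square & odd & $a,b,z[a,b]$ & $c,e,z'[c,e]$ & 4\\
square$^*$ & even & $a,b,z[a,b]$ & $c,e,z'[c,e]$ & 11, 12\\
square and fork & odd & $a,b,z[a,b]$ & $c,e,ca,cb,ea,eb$ & 5\\
path & odd, even & $a,b,ac,bc,be,$ & $c,e,ca,cb,eb,$ & 21, 25\\
 & & $\quad acb,bca,acbe$ & $\quad cbe,ebc,ebca$ & \\ \hline
\multicolumn{5}{l}{\emph{In the next six rows, also include}
$a,b,ac,bc\in\Gamma$ \emph{and} $c,e,ca,cb\in\Gamma'$.}\\ \hline
Haagerup & even & $acb,bca$ & & 16\\
Asaeda--Haagerup & even & $aca,acb,bca,bcac,bcacb$ & $cac,cacb$ & 29\\
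hexagon 1 & even & $z[ac,bc]$ & $cac,cbc$ & 17\\
hexagon 2 & even & $z[ac,bc],\bar p[z],r[\bar p]$ & $cac,cbc,p[cac,cbc]$ & 28\\
hexagon 3$^*$ & even & $z[ac,bc],aca$ & $k_1[ca],k_2[ca],cbc$ & 18, 19\\
hexagon 4 & even & $z[ac,bc],aca,\bar p[aca]$ & $k_1[ca],k_2[ca],cbc,p[k_1]$ & 24\\
\hline
star$^*$ & even & $S(1,1)$ & $S(1,1)$ & 2, 3\\
star$^*$ & odd & $S(2,2)$ & $S(2,2)$ & 6, 7\\
star$^*$ & even & $S(2,2)$ & $S(2,2)$ & 14, 13\\
star & odd, even, $\geq5$ & $S(3,2)$ & $S(3,2)$ & 23, 26\\
star & odd, even, $\geq5$ & $S(4,2)$ & $S(4,2)$ & 27, 39
\end{tabular}
\medskip
\caption{The $23$ vines.}\label{tab:vines}
\end{table}

The three weeds all have $n$ even. In this notation $\cC$ has self-dual letters
and is given by
\[
\{a,b,ac,bc,aca,acb,bca,acac,bcac\},\qquad\{c,e,ca,cb,cac,caca,cacb\}.
\]
The weeds $\cQ$ and $\cQ'$ have both graphs equal to $S(2,1)$. The two letters
which are leaves are dual to each other in $\cQ$, and self-dual in $\cQ'$.

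\begin{thm}\label{thm:main}
Up to exchanging the two graphs, $(\Gamma,\Gamma')$ appears in Table
\ref{tab:vines} or is a translated extension of $\cC$, $\cQ$ or $\cQ'$.
\end{thm}

This is Theorem \ref{thm:intro}, and it contains Theorem \ref{thm:MS}. By
Proposition \ref{prop:one} we have $n\geq3$, so \eqref{eq:budget} applies. We
treat two letters in \S\ref{sec:triple} and three letters in \S\ref{sec:quad}.

\subsection{Triple points}\label{sec:triple}

Let the letters be $a,b\in\Gamma$ and $c,e\in\Gamma'$.

\subsubsection{Squares}

Suppose that there is a merge $z$ at depth $n+1$, say on $\Gamma$. Its prefixes
are $a,b$ and its suffixes are $c,e$. Any further vertex of $\Gamma$ would give
$g(a)+g(b)\geq5$, and so $s(a)+s(b)\geq4$ by Lemma \ref{lem:pair}. This
contradicts \eqref{eq:budget}, so $\Gamma$ ends at $z$.

Now $N(j,i)=N(i,j)=1$ for all letters $i\in\Gamma$ and $j\in\Gamma'$. So at depth
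$n+1$ the graph $\Gamma'$ has either one merge or the four words $ca,cb,ea,eb$.
In the first case $\Gamma'$ also ends with a square, and Lemma \ref{lem:duals}
restricts the dual data to those in the table. In the second case the graphs have
different numbers of vertices at depth $n+1$, so $n$ is odd. Then $\Gamma'$, like
$\Gamma$, has nothing at the odd depth $n+2$. This is the square and fork.

\subsubsection{The shape of $H$}

From now on there is no merge at depth $n+1$. By Corollary \ref{cor:triple}(1),
$H$ contains one of the edges $a-c$, $b-e$ and one of the edges $a-e$, $b-c$. Two
such edges meet, so after renaming, and perhaps exchanging the graphs, $H$
contains $a-c-b$.

A letter of degree $0,1,2,3$ has ratio at least $1,\frac54,\frac53,\frac52$
respectively. By \eqref{eq:budget}, a letter of degree $3$ forces the other
letter on its graph to be isolated. So either $e$ is isolated, or $H$ is a path
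which we may label $a-c-b-e$, or $H$ is a $4$-cycle.

In the $4$-cycle each of $ca,cb,ea,eb$ is the source of a one-way arrow, for
instance $ca\to ae$. So none of them is a leaf, and
$s(c),s(e)\geq h(\frac52)=2$. This contradicts \eqref{eq:budget}.

\subsubsection{The path $a-c-b-e$}

The arrows at depth $n+1$ are
\[
ac\to cb\to be,\qquad eb\to bc\to ca,\qquad
ac\both ca,\qquad cb\both bc,\qquad be\both eb .
\]
Everything is symmetric under reversing the path, which exchanges the graphs.

\begin{lem}
There is no merge at depth $n+2$.
\end{lem}
\begin{proof}
Suppose that $z\in\Gamma$ is one. If $bc$ and $be$ were both prefixes of $z$,
then $s(b)\geq h(\frac{10}3)=3$, contradicting \eqref{eq:budget}. So the
prefixes are $ac$ and one of $bc,be$, and $z$ closes a hexagon through $b$ and
the branch vertex.

The other one of $bc,be$ is a leaf. Otherwise $\Gamma$ contains a hexagon with
paths of length two attached at two adjacent vertices. Put weight $7$ on those
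two vertices, $5$ on their other neighbours in the hexagon, $4$ on the remaining
two, and $4,2$ along each path. The Rayleigh quotient is $247/110>\sqrt5$, which
is impossible.

Because $bc\to ca$ is one-way, $bc$ is not a leaf. Hence $be$ is a leaf, and $z$
has prefixes $ac,bc$ and suffixes $ca,cb$. Then $N(ca,ac)=N(ac,ca)\geq1$, so $ca$
is not a leaf. By the mirror image of what we have just proved, $\Gamma'$ has no
merge at depth $n+2$. Since $N(cb,bc)=N(bc,cb)\geq1$ and $N(cb,be)\geq1$, it
follows that $cb$ has at least two children. Thus
$s(c)\geq h(\frac54+\frac53)=\frac{12}5$. Also $g(eb)\geq s(bc)\geq\frac54$, so
$s(e)\geq h^2(\frac54)=\frac{15}{11}$. These sum to more than $\frac{15}4$.
\end{proof}

Depth $n+2$ therefore consists of $acb,cbe,ebc,bca$, with ratios
\[
s(acb)=s(cb),\quad s(cbe)=s(be),\quad s(ebc)=s(bc),\quad s(bca)=s(ca),
\]
together with some number of pairs $\{aca,cac\}$, $\{bcb,cbc\}$ and
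$\{beb,ebe\}$. The arrows $cac\to acb$, $cbc\to bca$, $bcb\to cbe$ and
$beb\to ebc$ are one-way, so their sources, when present, are not leaves. We show
that no pair occurs.

\emph{Suppose that $\{bcb,cbc\}$ occurs.} Then
$s(cb),s(bc)\geq h(1+\frac54)=\frac{20}{11}$. Hence
\[
s(a)+s(b)\geq h^2(\tfrac{20}{11})+h(1+\tfrac{20}{11})
=\tfrac{35}{24}+\tfrac{55}{24}=\tfrac{15}4,
\]
contradicting \eqref{eq:budget}.

\emph{Suppose that both $\{aca,cac\}$ and $\{beb,ebe\}$ occur.} Then
$s(ca),s(be)\geq\frac43$, and so $s(bc),s(cb)\geq\frac{15}{11}$. Hence
\[
s(a)+s(b)\geq h^2(1+\tfrac{15}{11})+h(\tfrac43+\tfrac{15}{11})
=\tfrac{29}{18}+\tfrac{165}{76}>\tfrac{15}4 .
\]

\emph{Suppose that just one of these two occurs, say $\{aca,cac\}$.} Then duality
does not reverse the path, so $n$ is even and $n\geq4$. We have
$g(ac)\geq1+s(cb)\geq1+t_2$. We also have $s(ca)\geq t_2$, so that
$s(ebc)=s(bc)\geq t_3$. With $[5]=I^2-3I+1$, this gives
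\[
s(a)\geq\phi^2(1+t_2)=\frac{[5]}{I^2-4I+2},\qquad
s(e)\geq t_5=\frac{[5]}{I^2-4I+3}.
\]
On each graph the ratios of the letters sum to at most $I-t_3=[5]/(I-2)$.
Therefore
\[
\frac{d(b)}{d(a)}\cdot\frac{d(c)}{d(e)}
\leq\frac{I^2-5I+4}{I-2}\cdot\frac{I^2-5I+5}{I-2}
<\frac{(I-3)^2}{I-2}\cdot\frac I{I-2}=\Big(\frac{[5]-1}{[4]}\Big)^2,
\]
where the strict inequality holds factor by factor because $I<5$. The expression
\eqref{eq:mono} increases with $n$, and $N(a,e)=0$. So this contradicts
Corollary \ref{cor:triple}(1).

Thus there are no pairs. Then $ca$ and $be$ are leaves, so $bca$ and $cbe$ are
leaves. Also $s(acb)=s(ebc)=t_2$, so by Lemma \ref{lem:arm} each of $acb$ and
$ebc$ begins an arm of length two. Duality fixes the path $H$ if $n$ is even and
reverses it if $n$ is odd. These are the two path vines.

\subsubsection{An isolated letter}

Now suppose that $e$ is a leaf. Duality cannot exchange the sides of $H$, so $n$
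is even and $n\geq4$. Duality fixes $c$ and $e$, so all the letters are self-dual
by Lemma \ref{lem:duals}. Let $x$ be the sum of the ratios of the vertices named
$ca$, and let $y$ be the same sum for $cb$. By \eqref{eq:budget},
$h(x+y)\leq s(c)<\frac83$, and so
\begin{equation}\label{eq:xy}
x+y<\tfrac{25}8 .
\end{equation}

\begin{lem}\label{lem:two}
We have $x<2$ and $y<2$.
\end{lem}
\begin{proof}
Suppose that $x\geq2$. Then $y<\frac98$, so $y=1$. Also $s(c)\geq h(3)=\frac52$,
so $d(c)=s(c)[n]/\delta\geq\frac52(I-2)>I$. The children of $a$ and $b$ are the
duals of the vertices named $ca$ and $cb$. Subtracting the eigenvalue equations
at $a$ and $b$ therefore gives
\[
d(a)-d(b)=(x-y)\,d(c)/I>1,
\]
contradicting Corollary \ref{cor:triple}(2).
\end{proof}

In particular $H$ has no multiple edge. So $H$ is as in Example \ref{ex:H}, with
$x=s(ca)$ and $y=s(cb)$. By \eqref{eq:xy} and Lemma \ref{lem:pair}(1),
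\begin{equation}\label{eq:second}
g(ca)+g(cb)<\tfrac{18}5 .
\end{equation}
Hence $\Gamma'$ has no merge at depth $n+2$. At that depth it has $m_a$ vertices
$cac$ and $m_b$ vertices $cbc$, with $m_a+m_b\leq3$. We may assume that
$m_a\geq m_b$. Proposition \ref{prop:grow}(2) gives
\begin{equation}\label{eq:counts}
N(ac,cb)=N(bc,ca)=1,\qquad N(ac,ca)=m_a,\qquad N(bc,cb)=m_b .
\end{equation}
When $m_a=m_b=1$, we can apply Lemma \ref{lem:pair}(1) to \eqref{eq:second} to get
\begin{equation}\label{eq:third}
g(cac)+g(cbc)<\tfrac{40}9 .
\end{equation}

\begin{lem}
If $\Gamma$ has a merge at depth $n+2$, then the pair is one of the hexagon
vines.
\end{lem}
\begin{proof}
A merge $z$ has prefixes $ac,bc$ and suffixes $ca,cb$. By \eqref{eq:counts} it is
unique, $m_b=1$, and the other vertices of $\Gamma$ at this depth are $m_a-1$
copies of $aca$.

Let $m_a=1$. If there is nothing at depth $n+3$, we have hexagon 1. Otherwise let
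$p\in\Gamma'$ have depth $n+3$. Its only possible suffix is $z$, so by Lemma
\ref{lem:assoc} it has both $cac$ and $cbc$ as prefixes. By \eqref{eq:third} and
Lemma \ref{lem:pair}(2), $p$ is unique and has no children. Now
$M(\bar p,p)=2$ and $M(p,\bar p)=1$, so \eqref{eq:sym} gives $N(\bar p,p)=1$.
Thus $\Gamma$ has exactly one vertex at depth $n+4$. Like $\Gamma'$, it has
nothing at the odd depth $n+5$. This is hexagon 2.

Let $m_a=2$, and call the children of $ca$ by the names $k_1,k_2$. If there is
nothing at depth $n+3$, we have hexagon 3. Otherwise let $p\in\Gamma'$ have depth
$n+3$. It has only one prefix, since $\frac{10}3+1$ exceeds the bound in
\eqref{eq:second}. By Lemma \ref{lem:assoc}, its only suffix is $aca$, and its
prefix is one of the $k_i$, say $k_1$. Since $y\geq\frac54$, we have
$x<\frac{15}8$, and so $s(k_1)+s(k_2)<\frac73$. This forces $p$ to be unique and
a leaf. By \eqref{eq:sym}, $N(aca,k_1)=N(k_1,aca)=1$. So the suffix $\bar k_1$ of
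$\bar p$ equals $k_1$. Finally $M(\bar p,p)=M(p,\bar p)=1$, so
$N(\bar p,p)=N(p,\bar p)=0$. This is hexagon 4.
\end{proof}

It remains to treat the case with no merge at depth $n+2$, which is described in
Example \ref{ex:H}. Here $s(acb)=y$ and $s(bca)=x$. The arrow $cac\to acb$ is
one-way, so $cac$ is never a leaf. If $m_a\geq2$, then $x\geq h(\frac52)=2$,
contradicting Lemma \ref{lem:two}. If $m_a=0$, we have the Haagerup vine.

Suppose that $(m_a,m_b)=(1,0)$, so $y=1$. There is no merge at depth $n+3$,
because a merge needs two prefixes and two suffixes, while $\Gamma'$ has only one
vertex at depth $n+2$. The arrows are $bca\to cac\to acb$ and $aca\both cac$. So
depth $n+3$ consists of $bcac$, $cacb$, and $k$ pairs $\{acac,caca\}$.
\begin{itemize}
\item If $k\geq2$, then $x\geq h^2(3)=2$, contradicting Lemma \ref{lem:two}.
\item If $k=1$, we have the weed $\cC$.
\item If $k=0$, then $aca$ is a leaf and $s(cacb)=s(acb)=1$. So $s(bca)=x=t_3$,
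and $bca$ begins an arm of length three. This is the Asaeda--Haagerup vine.
\end{itemize}

One case remains. It is the one which contains $\cB$ and $\cF$.

\begin{lem}
If there is no merge at depth $n+2$, then $(m_a,m_b)\neq(1,1)$.
\end{lem}
\begin{proof}
Suppose that $m_a=m_b=1$. We will show that there is no merge at any depth, and
then find a ray along which the dimensions tend to zero. Put $x'=s(cac)$ and
$y'=s(cbc)$, so that $x'+y'<4$ by \eqref{eq:second}. The one-way arrows at depth
$n+2$ form a cycle
\[
cac\to acb\to cbc\to bca\to cac .
\]
In particular $x,y\geq h^2(1)=\frac43$.

\emph{Depth $n+3$.} A merge at this odd depth, or else its dual, would be a common
child of $cac$ and $cbc$. These two have different suffixes. So by Lemma
\ref{lem:pair}(2) and Proposition \ref{prop:grow}(1), the ratios of the two
suffixes of that child would sum to at least $4$. But each is at most
$\max(x,y)<2$.

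So depth $n+3$ consists of $cacb,acbc,cbca,bcac$, with ratios $y,y',x,x'$
respectively, together with some pairs $\{acac,caca\}$ and $\{bcbc,cbcb\}$. Since
$\frac83+2>\frac{40}9$, there is at most one pair by \eqref{eq:third}. By
symmetry we may assume that $bcbc$ and $cbcb$ do not occur.

If $caca$ occurs, then it is a leaf. Otherwise
$x\geq h^2(\frac43+\frac54)=\frac{29}{17}$ and $y\geq h^2(x)\geq\frac{56}{39}$,
contradicting \eqref{eq:xy}. Moreover, when it occurs we have
$x\geq h^2(\frac73)=\frac85$, and so
\begin{equation}\label{eq:golden}
g(cac)=y+1,\qquad 1<y<\tfrac{61}{40}<\tfrac{1+\sqrt5}2 .
\end{equation}

\emph{Greater depths.} Suppose that there is no merge up to depth $m\geq n+3$. The
only possible two-way arrow at depth $n+3$ is $acac\both caca$, and it produces
nothing because $caca$ is a leaf. So there are no longer words of period two, and
all deeper vertices up to depth $m$ come from one-way arrows. By Proposition
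\ref{prop:grow}(3), the following hold up to depth $m$. Vertices are determined
by their words. Every subword of $\Pi=cacbcacb\cdots$ occurs. A word with at
least four letters has the same ratio as its last four letters, so that a word
ending in $caca$ is a leaf.

Suppose that $z$ is a merge at depth $m+1$, with prefixes $v_i$ and suffixes
$w_i$ as in Proposition \ref{prop:grow}(1). Let $u_i$ be the suffix of $v_i$,
which is also the prefix of $w_i$. The word $v_i$ cannot contain $caca$, since it
has a child, and it cannot contain $cbcb$. So $u_i$ contains neither $aca$ nor
$bcb$, and it is a subword of $\Pi$. As the $u_i$ lie on one graph, they take at
most two values, which differ by interchanging $a$ and $b$.

If the $u_i$ are distinct, there are two of them, and $s(w_1)+s(w_2)\geq4$ as
before. But either both $w_i$ end in $ca$ or $cb$, or else one ends in $cac$ and
the other in $cbc$. So $s(w_1)+s(w_2)$ is at most $2\max(x,y)$ or $x'+y'$, and
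both are less than $4$.

So we may assume that $u_1=u_2=u$. Then $au,bu$ are prefixes of $z$ and $ua,ub$
are suffixes. Since $bcbc$ and $cbcb$ do not occur, $u$ begins and ends with
$cac$. Hence $caca$ occurs, and $ua$ is a leaf. Therefore
\[
z\otimes X\subset X\otimes ua\otimes X=X\otimes u ,
\]
and the only summands of $X\otimes u$ of depth at least $m$ are $au$ and $bu$. So
$\delta\,d(z)=d(au)+d(bu)$. Taking duals,
$d(au)/d(bu)=s(\bar ua)/s(\bar ub)=1/y$. Thus $s(bu,z)=1+1/y$. On the other
hand, $bu$ ends in $bcac$, so $s(bu)=x'$ and $g(bu)=g(cac)=1+y$. The other
children of $bu$ must therefore contribute $y-1/y$ to $g(bu)$. By
\eqref{eq:golden} this lies strictly between $0$ and $1$, which is impossible.

\emph{Conclusion.} There are no merges at all, so the initial segments of $\Pi$
form an infinite ray in $\Gamma'$. The ratios along it repeat the sequence
$x,x',y,y'$. Every four steps the dimension is multiplied by
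$xyx'y'/\delta^4<16/I^2<1$. This contradicts \eqref{eq:jones}.
\end{proof}

\subsection{Quadruple points}\label{sec:quad}

Suppose that each graph has three letters. There is no merge at depth $n+1$,
since $\frac{10}3+1>\frac{15}4$. On each graph some letter is a leaf, since
$3\cdot\frac54=\frac{15}4$.

\subsubsection{Two leaves}

Suppose that on one of the graphs two letters are leaves. Then $n$ is even by
Lemma \ref{lem:quad}. The third letter has at most one child, since
$2+\frac53=\frac{11}3$. So $H$ has at most one edge. If it has none, both graphs
are $S(1,1)$. If it has one, both graphs are extensions of $S(2,1)$, and the
endpoints of that edge are self-dual. By Lemma \ref{lem:duals}, we obtain one of
the two $S(1,1)$ vines in the first case, and $\cQ$ or $\cQ'$ in the second.

\subsubsection{One leaf}

Otherwise exactly one letter on each graph is a leaf. The other two have one
child each, since $1+\frac54+\frac53>\frac{15}4$. So $H$ consists of two disjoint
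edges and two isolated letters.

Let $i-j$ be an edge of $H$. Decomposing $i\otimes X$ and $X\otimes j$ gives
$\delta\,d(i)=[n]+d(ij)=\delta\,d(j)$, so $s(i)=s(j)$. By Proposition
\ref{prop:grow}(3),
\[
s(i)=\phi(s(ij))\leq\phi(s(j))=\phi(s(i)).
\]
Hence $s(i)$ does not lie strictly between the fixed points $\delta/q$ and
$\delta q$ of $\phi$. By \eqref{eq:budget} we have $s(i)<\frac32<\delta q$, so
$s(i)\leq\delta/q$. By Lemma \ref{lem:arm}, $i$ and $j$ begin arms of the same
length. Thus both graphs are $S(k,l)$ for some $k\geq l\geq2$.

The longer arm ends at a vertex of dimension $[n]/[k+1]\geq1$, so $k\leq n-1$. In
particular, $k=l=2$ if $n=3$. If $n\geq4$, then \eqref{eq:budget} gives
$t_k+t_l<\frac83$, so $l=2$. If $n\geq6$, it gives $t_k<\frac{11}8$. So in all
cases $l=2$ and $k\leq\min(4,n-1)$.

We exclude $(n,k)=(4,3)$ as follows. In that case
$I=1+t_2+2t_3>\frac{59}{12}>4.9$. The arm of length two ends at a vertex whose
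squared dimension is
\[
[4]^2/[3]^2=I(I-2)^2/(I-1)^2 .
\]
This increases with $I$, so it lies between $2.7$ and $\frac{45}{16}$. It is
therefore strictly between $\frac{3+\sqrt5}2$ and $3$, contradicting
\eqref{eq:jones}.

So $k=2$, or else $k\in\{3,4\}$ and $n\geq5$. Duality preserves dimensions, so it
preserves each edge of $H$ unless $k=2$, when it may also exchange them. Its
action on $H$ determines the dual data. These are the remaining stars in Table
\ref{tab:vines}, and the proof of Theorem \ref{thm:main} is complete.\qed

\section{Future directions}

We have replaced only the first step of the classification below index $5$. The
weed $\cC$ is excluded in \cite{MPPS}, the weeds $\cQ$ and $\cQ'$ are reduced to
the $3311$ graph in \cite{IJMS}, and the vines are treated in \cite{PT} by
computer-assisted number theory. It would be interesting to know whether the $23$
vines can also be handled by hand.

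The proof of Proposition \ref{prop:grow} uses the bound $I<5$ only to rule out
multiple edges. So it also applies to simply laced graphs of larger index, and it
may help to shorten the enumeration in \cite{AMP}.

\end{document}
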